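\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{hypothesis}{Hypothesis}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\cro}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof for dispersive Burgers equations]{A short proof of local well-posedness for dispersive perturbations of Burgers' equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Molinet, Pilod and Vento proved that a class of equations modelled on
\[
\partial_tu-D_x^\alpha\partial_xu=\partial_x(u^2),\qquad 0<\alpha\le1,
\]
is locally well-posed in $H^s(\R)$ for $s>\frac32-\frac{5\alpha}4$. We give a short, self-contained proof of their theorem, with uniqueness in the larger class $L^\infty_TH^s_x\cap L^1_TL^\infty_x$. It rests on a Strichartz estimate, two integrations by parts in time and H\"older's inequality. No estimate in Bourgain spaces and no multilinear multiplier theorem is used.
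\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem on the line for a family of equations whose model is
\begin{equation}\label{fKdV}
\partial_tu-D_x^\alpha\partial_xu=\partial_x(u^2).
\end{equation}
Here $u$ is real-valued and $D_x^\alpha$ has symbol $|\xi|^\alpha$. As $\alpha$ goes from $0$ to $1$, \eqref{fKdV} passes from the inviscid Burgers equation to the Benjamin--Ono equation.

The classical energy method ignores the dispersion and solves \eqref{fKdV} in $H^s(\R)$ for $s>\frac32$, see \cite{Saut,ABFS}. Picard iteration fails for every $s$ when $\alpha<2$ \cite{MST}. For $\alpha\ge1$, rough data can be reached through Tao's gauge transformation \cite{TaoBO} and its variants \cite{HIKK}. Ifrim and Tataru \cite{IT}, and then Ai and Liu \cite{AL}, showed that a gauge combined with a normal form makes Bourgain spaces unnecessary in that range. For $\alpha<1$, Said \cite{Said} obtained \emph{a priori} estimates for a paralinearized model by a related method.

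For the full equation with $0<\alpha<1$, Linares, Pilod and Saut \cite{LPS} reached $s>\frac32-\frac{3\alpha}8$ with the short-time Strichartz estimates of Koch and Tzvetkov \cite{KT}. Molinet, Pilod and Vento \cite{MPV} lowered this to $s>\frac32-\frac{5\alpha}4$ by adding modified energies to the method of \cite{MV}. They later refined their argument in \cite{MPV2}, still in Bourgain spaces. That paper also treats the torus. Its threshold is better for $\frac15<\alpha<1$ and worse for $\alpha<\frac15$.

As in \cite{MPV}, we work with the general equation
\begin{equation}\label{eq}
\partial_tu+L_{\alpha+1}u=\partial_x(u^2),\qquad u(0)=u_0 .
\end{equation}

\begin{hypothesis}\label{hyp}
The operator $L_{\alpha+1}$ has symbol $i\omega_{\alpha+1}$, where $\omega_{\alpha+1}\in C^1(\R)\cap C^\infty(\R\setminus\{0\})$ is real and odd. For some $\xi_0\ge1$ and all $\xi\ge\xi_0$,
\[
|\omega_{\alpha+1}^{(k)}(\xi)|\sim\xi^{\alpha+1-k}\quad(k=0,1,2),\qquad
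|\omega_{\alpha+1}^{(k)}(\xi)|\lesssim\xi^{\alpha+1-k}\quad(k\ge3).
\]
\end{hypothesis}

This covers \eqref{fKdV}, the capillary Whitham equation ($\alpha=\frac12$) and the intermediate long wave equation ($\alpha=1$). Our purpose is to give a short proof of the following result.

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp} with $0<\alpha\le1$, and let $s>s_\alpha:=\frac32-\frac{5\alpha}4$. For every $r>0$ there is $T=T(r)>0$ such that, for each $u_0$ in the ball $B_r=\{\|u_0\|_{H^s}<r\}$, problem \eqref{eq} has a solution
\begin{equation}\label{class}
u\in C([0,T];H^s)\cap X^{s-1,1}_T\cap L^4(0,T;W^{\theta,\infty})
\quad\text{for all }\theta<s-s_\alpha+1-\alpha .
\end{equation}
It is the only solution in $L^\infty(0,T;H^s)\cap L^1(0,T;L^\infty)$, and $u_0\mapsto u$ is continuous from $B_r$ to $C([0,T];H^s)$.
\end{theorem}

\begin{remark}
The main theorem of \cite{MPV} is stated in the class $C([0,T];H^s)\cap X^{s-1,1}_T\cap L^2(0,T;W^{\theta,\infty})$, with $\theta\ge0$ slightly below $s-s_\alpha+1-\alpha$. This class lies between our existence and uniqueness classes, so Theorem \ref{main} contains that theorem in full. We do not recover the improved thresholds of \cite{MPV2}.
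\end{remark}

Let us describe the proof, starting with what is borrowed. The time derivative of the energy is a nonresonant cubic form, which we integrate by parts in time. This is the normal form method \cite{Shatah,BIT}, and it is equivalent to correcting the energy as in \cite{CKSTT,MPV}. Four further ideas come from \cite{MPV}: the two worst quartic terms cancel; differences should be measured at negative regularity with a weight on low frequencies; some quartic terms are again nonresonant; and a gain at high frequency can replace the Bona--Smith argument.

In \cite{MPV} these ideas are carried out with Bourgain spaces and their sums, extensions in time, modulation decompositions and a generalized Coifman--Meyer theorem, and three cubic corrections are differentiated and estimated case by case. The following observations allow us to do without all of this.
\begin{enumerate}
\item On a dyadic box, each of our multilinear forms is an average of products of translates, a device we take from Tao \cite{TaoWM}. The cancellation then becomes the pointwise identity \eqref{cancel}, and a single statement, Proposition \ref{tri}, handles every cubic term.
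\item In the equation for a difference, the part of the nonlinearity that is not controlled in $L^2_x$ is controlled in $L^1_x$. We leave it there and put the other factors in $L^4_TL^\infty_x$. This replaces the sum of Bourgain spaces, and a second integration by parts replaces the modulation analysis.
\item We measure differences exactly at the regularity $-\beta$, where $\beta=\frac12-\frac\alpha4$ is the loss in the Strichartz estimate. Every quartic term that H\"older's inequality does not settle then obeys one and the same bound, \eqref{onebound}.
\end{enumerate}
Apart from textbook harmonic analysis, we quote only the existence of solutions for smooth data.

Section 2 fixes the notation and proves the linear and symbol estimates. Section 3 contains the two integrations by parts. They are applied to one solution in Section 4 and to a difference in Section 5. Theorem \ref{main} is deduced in Section 6.

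\section{Notation, function spaces and preliminary estimates}

\subsection{Notation}
Throughout, $0<T\le1$ and
\[
\beta=\tfrac12-\tfrac\alpha4,\qquad 0<\eps<\min\{\alpha,s-s_\alpha\},\qquad
\sigma=s_\alpha+\eps,\qquad \gamma=\sigma-\beta=1-\alpha+\eps .
\]
Thus $0<\beta<\frac12$, $0<\gamma<1$, and
\begin{equation}\label{num}
4\beta-1=1-\alpha,\qquad 1-2\beta=\tfrac\alpha2,\qquad 2\beta-\gamma=\tfrac\alpha2-\eps .
\end{equation}
Implicit constants never depend on $T$ or on frequency scales. We write $a\ll b$ if $a\le cb$ for a sufficiently small $c>0$ depending only on $\omega_{\alpha+1}$, and we set $\cro\xi=(1+\xi^2)^{1/2}$ and $\tau_yf=f(\cdot+y)$. Fourier transforms are taken in $x$ only. The \emph{spectrum} of $f$ is the support of $\hat f$.

The letters $K,M,N$ denote elements of $\{1,2,4,\dots\}$. Let $\chi$ be smooth and even, with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$. Put $\chi_1=\chi$ and $\chi_N(\xi)=\chi(\xi/N)-\chi(2\xi/N)$ for $N\ge2$. Let $P_N$ be the multiplier with symbol $\chi_N$, and write $f_N=P_Nf$ and
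\[
f_{\ll N}=\sum_{M\le2^{-7}N}f_M,\qquad f_{\gtrsim N}=f-f_{\ll N},\qquad
f_{\sim N}=P_{\sim N}f=\sum_{2^{-5}N\le M\le2^5N}f_M .
\]
The spectrum of $f_{\ll N}$ lies in $|\xi|\le N/64$. The symbol $\chi_{\sim N}$ of $P_{\sim N}$ equals $1$ on the support of $\chi_N$ and for $N/32\le|\xi|\le32N$.

To remove the singularity of the symbol at the origin, set $\omega(\xi)=(1-\chi(2\xi))\omega_{\alpha+1}(\xi)$. This function is smooth and odd, and $|\omega^{(k)}(\xi)|\lesssim\cro\xi^{\alpha+1-k}$ for all $k$. Let $L$ have symbol $i\omega$, and put $\D=\partial_t+L$. Then \eqref{eq} reads
\begin{equation}\label{eqD}
\D u=\partial_x(u^2)+\mathcal Ru .
\end{equation}
The symbol of $\mathcal R=L-L_{\alpha+1}$ is bounded and supported in $[-1,1]$, so $\mathcal R$ maps $L^2$ to $L^2\cap L^\infty$.

\subsection{Function spaces}
We use the norms $\|f\|_{H^\rho}^2=\sum_NN^{2\rho}\|f_N\|_{L^2}^2$ and $\|f\|_{W^{\theta,\infty}}=\|(1-\partial_x^2)^{\theta/2}f\|_{L^\infty}$, and we abbreviate $L^p(0,T;E)$ to $L^p_TE$. The restricted Bourgain space $X^{s-1,1}_T$ consists of those $u$ for which $e^{tL_{\alpha+1}}u\in H^1(0,T;H^{s-1})$. It is needed only to state \eqref{class}.

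A \emph{block of frequency $N$} is a real-valued function, Lipschitz from $[0,T]$ to $L^2$, whose spectrum lies in the support of $\chi_N$. Let $\X$ be the set of $f\in L^\infty_TL^2$ such that every $f_N$ is a block. By a \emph{solution} we mean a real $u\in L^\infty_TL^2$ that satisfies \eqref{eq} in the sense of distributions. Then $\partial_tu\in L^\infty_TH^{-2}$, so $u(0)$ makes sense and $u\in\X$. This regularity justifies all the computations of Sections 3 to 5.

Forcing terms and blocks are measured by
\begin{align*}
\|F\|_{Y_N}&=\inf\big\{N^\beta\|F^{(1)}\|_{L^4_TL^1}+\|F^{(2)}\|_{L^2_TL^2}\ :\ F=F^{(1)}+F^{(2)}\big\},\\
\|f\|_{Z_N}&=\|f\|_{L^\infty_TL^2}+N^{-\beta}\|f\|_{L^4_TL^\infty}+N^{-1}\|\D f\|_{Y_N}.
\end{align*}
Both norms are translation invariant, and comparable values of $N$ give comparable norms. By H\"older's inequality,
\begin{equation}\label{pair}
\|Ff\|_{L^2_TL^1}\le\|F\|_{Y_N}\|f\|_{Z_N}.
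\end{equation}
A block satisfies $\frac d{dt}\|f\|_{L^2}^2=2\int f\,\D f$, and therefore
\begin{equation}\label{crude}
\big|\|f(t)\|_{L^2}^2-\|f(0)\|_{L^2}^2\big|\le2T^{\frac12}N\|f\|_{Z_N}^2,\qquad 0\le t\le T.
\end{equation}

\subsection{Refined Strichartz estimate}
The next lemma is a variant of the estimates in \cite{KT,LPS,MPV}. The time intervals are adapted to the forcing term, as in \cite{Tataru}.

\begin{lemma}\label{str}
If $f$ is a block of frequency $N$ and $\D f=F^{(1)}+F^{(2)}$, then
\[
N^{-\beta}\|f\|_{L^4_TL^\infty}\lesssim\|f\|_{L^\infty_TL^2}+N^{\beta-1}\|F^{(1)}\|_{L^4_TL^1}+N^{-1}\|F^{(2)}\|_{L^1_TL^2}.
\]
In particular, $\|f\|_{Z_N}\lesssim\|f\|_{L^\infty_TL^2}+N^{-1}\|\D f\|_{Y_N}$.
\end{lemma}

\begin{proof}
For $0<|t|\le1$ we have $\|e^{-tL}P_{\sim N}^2\|_{L^1\to L^\infty}\lesssim N^{\frac{1-\alpha}2}|t|^{-\frac12}$. This is trivial for bounded $N$. For large $N$ it is van der Corput's lemma, because $|\omega''|\sim N^{\alpha-1}$ on the support of $\chi_{\sim N}$. The Hardy--Littlewood--Sobolev inequality, the $TT^*$ argument and Duhamel's formula then give, on any interval $I\subset[0,T]$,
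\[
\|f\|_{L^4_IL^\infty}\lesssim N^{\frac{1-\alpha}4}\big(\|f\|_{L^\infty_IL^2}+\|F^{(2)}\|_{L^1_IL^2}\big)+N^{\frac{1-\alpha}2}\|F^{(1)}\|_{L^{4/3}_IL^1}.
\]
Divide $[0,T]$ into at most $2N$ intervals satisfying $|I|\le N^{-1}$ and $\|F^{(2)}\|_{L^1_IL^2}\le N^{-1}\|F^{(2)}\|_{L^1_TL^2}$. On each of them the last term above is at most $N^{2\beta-1}\|F^{(1)}\|_{L^4_IL^1}$. Now add the fourth powers and use $\frac14+\frac{1-\alpha}4=\beta$.
\end{proof}

\subsection{Multilinear forms and their symbols}
For $m$ defined on $\R^n$, let
\[
\Lambda_m(f_1,\dots,f_{n+1})=\frac1{(2\pi)^n}\int_{\R^n}m(\xi)\hat f_1(\xi_1)\cdots\hat f_n(\xi_n)\hat f_{n+1}(-\xi_1-\dots-\xi_n)\,d\xi ,
\]
so that $\Lambda_1$ is the integral of the product. Let $\Omega_n=\omega(\xi_1+\dots+\xi_n)-\sum_j\omega(\xi_j)$. If $m\in C_c^\infty$ and $f_j\in\X$, differentiating in time gives
\begin{equation}\label{ibp}
\Lambda_{i\Omega_nm}(f_1,\dots,f_{n+1})=\frac d{dt}\Lambda_m(f_1,\dots,f_{n+1})-\sum_{j=1}^{n+1}\Lambda_m(f_1,\dots,\D f_j,\dots,f_{n+1}).
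\end{equation}

We write $m=\cO(A)$ \emph{at the scales} $(K_1,\dots,K_n)$ if $|\partial^km|\lesssim_kA\prod_jK_j^{-k_j}$ for every multi-index $k$. Such bounds can be multiplied, and $1/m=\cO(1/A)$ where $m=\cO(A)$ and $|m|\gtrsim A$.

Suppose that $m=\cO(A)$ is supported where $|\xi_j|\lesssim K_j$ for all $j$. Integration by parts shows that $\mu=(2\pi)^{-n}\hat m$ satisfies $|\mu(y)|\lesssim A\prod_jK_j\cro{K_jy_j}^{-3}$. Hence, for $f_j\in L^2$ with bounded spectrum,
\begin{equation}\label{kernel}
\begin{gathered}
\Lambda_m(f_1,\dots,f_{n+1})=\int_{\R^n}\mu(y)\int_\R(\tau_{y_1}f_1)\cdots(\tau_{y_n}f_n)\,f_{n+1}\,dx\,dy,\\
\|\mu\|_{L^1}+\sum_jK_j\|y_j\mu\|_{L^1}\lesssim A .
\end{gathered}
\end{equation}
This suggests the notation
\[
[f_1,\dots,f_n]=\sup_{0\le t\le T}\ \sup_{y\in\R^n}\Big|\int_0^t\!\!\int_\R\prod_{j=1}^n\tau_{y_j}f_j\,dx\,dt'\Big| .
\]
The bracket is symmetric, is a seminorm in each argument and obeys H\"older's inequality. Moreover,
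\begin{equation}\label{rules}
[\nu*f_1,f_2,\dots]\le\|\nu\|_{L^1_x}[f_1,f_2,\dots],\qquad [f_1f_2,f_3,\dots]\le[f_1,f_2,f_3,\dots].
\end{equation}
So inside a bracket we may drop a projection $P_{\sim N}$, and a derivative on a function with spectrum in $|\xi|\lesssim N$ costs a factor $N$.

\begin{lemma}\label{symb}
Let $K\le N$. The following bounds hold at the scales $(K,N)$ in the region $\cro\xi\sim K$, $\cro\eta\sim\cro{\xi+\eta}\sim N$.
\begin{enumerate}
\item[(i)] If $p$ is smooth and odd, $d\in\R$, and $|p^{(k)}(\xi)|\lesssim\cro\xi^{d+1-k}$ for all $k$, then
\[
\frac{p(\xi+\eta)-p(\eta)}\xi=\cO(N^d),\qquad\frac{p(\xi)}\xi=\cO(K^d).
\]
\item[(ii)] The smooth function $q=\Omega_2(\xi,\eta)/\xi$ is $\cO(N^\alpha)$. If $N\gg1$, then $|q|\gtrsim N^\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Where $|\xi|\le\frac12\cro\eta$, write the first quotient as $\int_0^1p'(\eta+\lambda\xi)\,d\lambda$ and note that $\cro{\eta+\lambda\xi}\sim N$. Elsewhere $|\xi|\sim N$ and Leibniz' rule applies. The second quotient is treated in the same way, according as $|\xi|\le1$ or not. This proves (i), and the choice $p=\omega$ gives $q=\cO(N^\alpha)$.

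Let $a\le b$ be the two smallest of $|\xi|,|\eta|,|\xi+\eta|$, so that $a\gtrsim|\xi|$ and $b\sim N$. Since $\omega$ is odd,
\[
|\Omega_2(\xi,\eta)|=|\Omega_2(a,b)|=\Big|\int_0^a\!\!\int_x^{x+b}\omega''(y)\,dy\,dx\Big| .
\]
On $[\xi_0,2b]$ we have $\pm\omega''\ge cb^{\alpha-1}$ with a fixed sign, and $\omega''$ is bounded on $[0,\xi_0]$. So the inner integral, multiplied by this sign, is at least $c(b-\xi_0)b^{\alpha-1}-C\gtrsim N^\alpha$.
\end{proof}

\section{Multilinear estimates}

\subsection{Trilinear estimate}
Let $K\le N$ and $N\gg1$. A smooth symbol $m(\xi,\eta)$ is called \emph{$(K,N)$-admissible} if it is $\cO(1)$ at the scales $(K,N)$ and is supported where
\[
\cro\xi\sim K,\qquad N/16\le|\eta|,\,|\xi+\eta|\le2N .
\]
Dyadic decomposition produces such symbols. Indeed, let $K\le N_1,N_2$ and $N=\max\{N_1,N_2\}\gg1$. For any symbol $b$, the form $\Lambda_b(f_K,g_{N_1},h_{N_2})$ vanishes unless $N_1,N_2\ge N/8$. In that case
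\begin{equation}\label{cutoff}
\Lambda_b(f_K,g_{N_1},h_{N_2})=\Lambda_{b\psi}(f_K,g,h),\qquad\psi=\chi_{\sim K}(\xi)\chi_{N_1}(\eta)\chi_{N_2}(\xi+\eta),
\end{equation}
and $\psi$ is $(K,N)$-admissible.

\begin{proposition}\label{tri}
Let $m$ be $(K,N)$-admissible, let $a$ be a block of frequency $K$, and let $V\in L^\infty_TL^2$ have spectrum in $|\xi|\le N/64$. Suppose that $g,h\in\X$ and $G,H\in L^\infty_TL^1$ satisfy
\[
\D g=\partial_x(Vg+G),\qquad\D h=\partial_x(Vh+H)\qquad\text{at frequencies }|\xi|\ge N/16 .
\]
Then, for $0\le t\le T$,
\begin{equation}\label{tri1}
\begin{split}
N^\alpha\Big|\int_0^t\Lambda_m(\partial_xa,g,h)\Big|\lesssim{}&\|a\|_{L^\infty_TL^\infty}\|g_{\sim N}\|_{L^\infty_TL^2}\|h_{\sim N}\|_{L^\infty_TL^2}+[\D a,g_{\sim N},h_{\sim N}]\\
&+[\partial_xa,V,g_{\sim N},h_{\sim N}]+[a,\partial_xV,g_{\sim N},h_{\sim N}]\\
&+N[a,G_{\sim N},h_{\sim N}]+N[a,g_{\sim N},H_{\sim N}].
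\end{split}
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{symb}, $b=m/q$ is $\cO(N^{-\alpha})$, so \eqref{kernel} applies to $\Lambda_b$ with $A=N^{-\alpha}$. Since $i\xi m=i\Omega_2b$, identity \eqref{ibp} gives
\begin{align*}
\Lambda_m(\partial_xa,g,h)={}&\frac d{dt}\Lambda_b(a,g,h)-\Lambda_b(\D a,g,h)-\Lambda_b(a,\partial_xG,h)-\Lambda_b(a,g,\partial_xH)\\
&-\big\{\Lambda_b(a,\partial_x(Vg),h)+\Lambda_b(a,g,\partial_x(Vh))\big\}.
\end{align*}
In view of the supports of $b$ and $\hat V$, we may replace $g,h,G,H$ by their images under $P_{\sim N}$. By \eqref{kernel} and \eqref{rules}, the first line then contributes the first two and the last two terms of \eqref{tri1}.

For the expression in braces we use \eqref{kernel} and the following identity, in which $\tau=\tau_{y_2}$ and a prime denotes $\partial_x$:
\begin{equation}\label{cancel}
\big(\tau(Vg)\big)'h+(\tau g)(Vh)'=\big(V(\tau g)h\big)'+(\tau V')(\tau g)h+(\tau V-V)(\tau g')h .
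\end{equation}
It has to be integrated against $\mu(y)\tau_{y_1}a$. After an integration by parts in $x$, the first term on the right contributes $N^{-\alpha}[a',V,g,h]$. The second contributes $N^{-\alpha}[a,V',g,h]$. Since $\tau V-V=y_2\int_0^1\tau_{\lambda y_2}V'\,d\lambda$, the third contributes at most
\[
\|y_2\mu\|_{L^1}[a,V',g',h]\lesssim N^{-\alpha}[a,V',g,h].\qedhere
\]
\end{proof}

\subsection{Quadrilinear estimate}
The second integration by parts is needed only for differences.

\begin{proposition}\label{quad}
Let $f_1,\dots,f_4$ be blocks of frequencies $K_1,\dots,K_4$, where $K_2\le K_3\le K_4$ and $K_1$ is arbitrary. Then
\[
[f_1,f_2,f_3,f_4]\lesssim K_1^{1-\beta}K_2^{-\beta}K_4^{1-\alpha}\prod_{j=1}^4\|f_j\|_{Z_{K_j}} .
\]
\end{proposition}

\begin{proof}
Normalize $\|f_j\|_{Z_{K_j}}=1$. As the norms are translation invariant, it is enough to bound $J=\int_0^t\!\int f_1f_2f_3f_4$. If $K_1\gtrsim K_2$, put $f_1,f_2$ in $L^4_TL^\infty$ and $f_3,f_4$ in $L^\infty_TL^2$. By \eqref{num},
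\[
|J|\le(K_1K_2)^\beta\lesssim K_1^{1-\beta}K_2^{3\beta-1}=K_1^{1-\beta}K_2^{-\beta}K_2^{1-\alpha},
\]
which suffices.

Now let $K_1\ll K_2$. Then $N:=K_4\gg1$, and $J=0$ unless $K_3\sim N$. Let $\psi=\prod_{j=1}^4\chi_{\sim K_j}(\xi_j)$, where $\xi_4=-\xi_1-\xi_2-\xi_3$, and write
\[
\Omega_3=\Omega_2(\xi_1+\xi_2,\xi_3)+\Omega_2(\xi_1,\xi_2).
\]
We apply Lemma \ref{symb}(ii) on the support of $\psi$. At the scales $(K_1,K_2,N)$, the first term is $\cO(K_2N^\alpha)$ and has modulus $\gtrsim K_2N^\alpha$, while the second is $\cO(K_1K_2^\alpha)$. Hence $\psi/\Omega_3=\cO(K_2^{-1}N^{-\alpha})$. Using \eqref{ibp} and \eqref{kernel} for this symbol, and Bernstein's inequality for the boundary terms, we find
\begin{equation}\label{quad1}
K_2N^\alpha|J|\lesssim(K_1K_2)^{\frac12}+\sum_{j=1}^4[f_1,\dots,\D f_j,\dots,f_4].
\end{equation}

Let $\Pi=(K_1K_2)^\beta N^{2\beta}\sim\prod_jK_j^\beta$. Split $\D f_j=F^{(1)}+F^{(2)}$ with $\|F^{(1)}\|_{L^4_TL^1}\lesssim K_j^{1-\beta}$ and $\|F^{(2)}\|_{L^2_TL^2}\lesssim K_j$. Against $F^{(1)}$, put the other three factors in $L^4_TL^\infty$. This gives $K_j^{1-2\beta}\Pi$. Against $F^{(2)}$, put a factor $f_i$ with $i\in\{3,4\}\setminus\{j\}$ in $L^\infty_TL^2$ and the other two in $L^4_TL^\infty$. This gives $K_j^{1-\beta}N^{-\beta}\Pi$. Since $\beta<\frac12$, the right side of \eqref{quad1} is $\lesssim N^{1-2\beta}\Pi=N(K_1K_2)^\beta$. Therefore
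\[
|J|\lesssim K_1^\beta K_2^{\beta-1}N^{1-\alpha}\le K_1^{1-\beta}K_2^{-\beta}N^{1-\alpha}.\qedhere
\]
\end{proof}

\section{Estimates for a solution}

We call $u$ an \emph{$R$-solution} on $[0,T]$ if it is a solution and
\[
\|u\|_{L^\infty_TH^\sigma}+\|u\|_{L^1_TL^\infty}\le R .
\]
From now on, implicit constants may depend on $R$ and on the Sobolev index $\rho$.

\subsection{Bounds for the dyadic blocks}

\begin{lemma}\label{blocks}
Let $\rho>0$ and let $u\in L^\infty_TH^\rho$ be an $R$-solution. Then
\begin{gather}
\|u_N\|_{Z_N}\lesssim N^{-\rho}\|u\|_{L^\infty_TH^\rho},\label{uZ}\\
\|u_N\|_{L^4_TL^\infty}+N^{-1}\|\D u_N\|_{L^2_TL^\infty}\lesssim N^{-\gamma}.\label{uinf}
\end{gather}
\end{lemma}

\begin{proof}
Since $P_N(u_{\ll N}^2)=0$, we have $P_N(u^2)=P_N\big((u+u_{\ll N})u_{\gtrsim N}\big)$. Hence
\begin{equation}\label{prod}
\|P_N(u^2)\|_{L^p}\lesssim\|u\|_{L^\infty}\|u_{\gtrsim N}\|_{L^p},\qquad p=2,\infty .
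\end{equation}
Together with \eqref{eqD}, this gives
\begin{equation}\label{Du}
\|\D u_N(t)\|_{L^2}\lesssim N^{1-\rho}\big(1+\|u(t)\|_{L^\infty}\big)\|u\|_{L^\infty_TH^\rho}.
\end{equation}
Lemma \ref{str} with $F^{(1)}=0$ now yields $\|u_N\|_{L^4_TL^\infty}\lesssim N^{\beta-\rho}\|u\|_{L^\infty_TH^\rho}$. For $\rho=\sigma$ this is the first half of \eqref{uinf}, and summing over $N$ gives $\|u\|_{L^4_TL^\infty}\lesssim1$. We may therefore take the $L^2_T$ norm of \eqref{Du}, which completes \eqref{uZ}. The second half of \eqref{uinf} follows from the first, \eqref{eqD}, and \eqref{prod} with $p=\infty$.
\end{proof}

\subsection{Energy estimate}
The next lemma treats the cubic terms in which a solution carries the lowest frequency. It will be used again in Section 5.

\begin{lemma}\label{low}
Let $z=u+v$ be the sum of two $R$-solutions and let $m$ be $(K,N)$-admissible. Let $f\in\X$ and $F\in L^\infty_TL^1$ satisfy $\D f=\partial_x(z_{\ll N}f+F)$ at frequencies $|\xi|\ge N/16$. Then, for $0\le t\le T$,
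\[
\Big|\int_0^t\Lambda_m(\partial_xz_K,f,f)\Big|\lesssim N^{-\eps}\big(\|f_{\sim N}\|_{Z_N}+N^\gamma\|F_{\sim N}\|_{Y_N}\big)^2 .
\]
\end{lemma}

\begin{proof}
Apply Proposition \ref{tri} with $a=z_K$, $V=z_{\ll N}$ and $g=h=f$. By \eqref{uinf}, $a$ and $V$ are bounded in $L^4_TL^\infty$. By \eqref{uinf} and Bernstein's inequality,
\[
\|a\|_{L^\infty_TL^\infty}+\|\D a\|_{L^2_TL^\infty}+\|\partial_xa\|_{L^4_TL^\infty}+\|\partial_xV\|_{L^4_TL^\infty}\lesssim N^{1-\gamma}.
\]
So the first four terms of \eqref{tri1} are $\lesssim N^{1-\gamma}\|f_{\sim N}\|_{L^\infty_TL^2}^2$. By \eqref{pair}, the last two are $\lesssim N\|F_{\sim N}\|_{Y_N}\|f_{\sim N}\|_{Z_N}$. Finally, $1-\gamma-\alpha=-\eps$.
\end{proof}

\begin{proposition}\label{energy}
Let $\kappa=\eps/16$, let $\rho>0$ and let $u\in L^\infty_TH^\rho$ be an $R$-solution. For all $M$ and $0\le t\le T$,
\begin{equation}\label{en}
M^{2\rho}\big|\|u_M(t)\|_{L^2}^2-\|u_M(0)\|_{L^2}^2\big|\lesssim(T/M)^\kappa\|u\|_{L^\infty_TH^\rho}^2 .
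\end{equation}
\end{proposition}

\begin{proof}
Let $A=\|u\|_{L^\infty_TH^\rho}$. By \eqref{crude} and \eqref{uZ}, the left side is $\lesssim T^{1/2}MA^2$. We claim that it is also $\lesssim M^{-\eps/2}A^2$. The geometric mean of these two bounds, with weights $\eps/8$ and $1-\eps/8$, implies \eqref{en}.

In proving the claim we may assume $M\gg1$. The function $p(\xi)=M^{2\rho}\xi\chi_M(\xi)^2$ satisfies the hypothesis of Lemma \ref{symb}(i) with $d=2\rho$, uniformly in $M$. By symmetrization,
\[
M^{2\rho}\frac d{dt}\|u_M\|_{L^2}^2=2\Lambda_{ip(\xi+\eta)}(u,u,u)=\tfrac23\Lambda_{i(p(\xi+\eta)-p(\xi)-p(\eta))}(u,u,u).
\]
Decompose the three factors dyadically. The expansion converges absolutely on the Fourier side, because $p$ has compact support. In each term let $K$ be the lowest and $N$ the highest frequency. Only $N\ge M/4$ contributes, and by symmetry we may suppose that $K$ is the frequency of the first factor. By \eqref{cutoff} and Lemma \ref{symb}(i), each pair $(K,N)$ then contributes a bounded number of terms
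\[
N^{2\rho}\Lambda_m(\partial_xu_K,u,u),\qquad m\ \text{$(K,N)$-admissible}.
\]

We have $u^2=2u_{\ll N}u+u_{\gtrsim N}^2-u_{\ll N}^2$, and the last term has spectrum in $|\xi|\le N/32$. So Lemma \ref{low} applies with $v=f=u$ and $F=u_{\gtrsim N}^2$. By Lemma \ref{blocks}, $\|u_{\sim N}\|_{Z_N}\lesssim N^{-\rho}A$ and
\[
\|F_{\sim N}\|_{Y_N}\lesssim\|u_{\gtrsim N}\|_{L^2_TL^\infty}\|u_{\gtrsim N}\|_{L^\infty_TL^2}\lesssim N^{-\gamma-\rho}A .
\]
The time integral of each term is therefore $\lesssim N^{-\eps}A^2$. Summing over $K\le N$ and $N\ge M/4$ proves the claim.
\end{proof}

\section{Estimates for the difference of two solutions}

Let $u,v$ be $R$-solutions on $[0,T]$, and put $z=u+v$ and $w=u-v$. Assume that $w(0)=\partial_x\phi_0$ for some real $\phi_0\in L^2$. Since $zw\in L^\infty_TL^1$, the formula
\[
\phi(t)=e^{-tL_{\alpha+1}}\phi_0+\int_0^te^{-(t-t')L_{\alpha+1}}(zw)(t')\,dt'
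\]
defines an element of $C([0,T];H^{-1})$. Duhamel's formula for $w$ shows that $\partial_x\phi=w$. Hence $\phi\in\X\cap L^\infty_TH^1$ and
\begin{equation}\label{eqphi}
\D\phi=zw+\mathcal R\phi .
\end{equation}
We measure the difference by the finite quantity
\[
\delta=\|\phi\|_{L^\infty_TH^{1-\beta}} .
\]

\subsection{Bounds for the dyadic blocks}
Applying \eqref{uZ} to $u$ and $v$ gives
\begin{equation}\label{zw}
\|z_N\|_{Z_N}+\|w_N\|_{Z_N}\lesssim N^{-\sigma}.
\end{equation}
We also need bounds proportional to $\delta$.

\begin{lemma}\label{dblocks}
For every $N$,
\begin{gather}
\|\D\phi_N\|_{Y_N}+N\|\phi_N\|_{Z_N}+\|w_N\|_{Z_N}\lesssim N^\beta\delta,\label{wZ}\\
\|P_{\sim N}(z_{\gtrsim N}w)\|_{Y_N}\lesssim N^{\beta-\gamma}\delta .\label{wY}
\end{gather}
\end{lemma}

\begin{proof}
For $\zeta=z$ or $\zeta=z_{\gtrsim N}$, write
\[
P_{\sim N}(\zeta w)=\sum_{M\le2^{10}N}P_{\sim N}(\zeta w_M)+\sum_{M>2^{10}N}P_{\sim N}(\zeta_{\sim M}w_M).
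\]
We have $\|w_M\|_{L^\infty_TL^2}\lesssim M^\beta\delta$. So the first sum is $\lesssim\|\zeta\|_{L^2_TL^\infty}N^\beta\delta$ in $L^2_TL^2$, and the second is $\lesssim\sum_{M>N}M^{\beta-\sigma}\delta\lesssim N^{-\gamma}\delta$ in $L^\infty_TL^1$. Thus
\[
\|P_{\sim N}(\zeta w)\|_{Y_N}\lesssim\big(\|\zeta\|_{L^2_TL^\infty}+N^{-\gamma}\big)N^\beta\delta .
\]
By \eqref{uinf}, the choice $\zeta=z_{\gtrsim N}$ gives \eqref{wY}. The choice $\zeta=z$ and \eqref{eqphi} give the bound on $\D\phi_N$. The bound on $\phi_N$ then follows from Lemma \ref{str}, and it implies the bound on $w_N=\partial_x\phi_N$.
\end{proof}

\subsection{Energy estimate}

\begin{proposition}\label{denergy}
For all $M$ and $0\le t\le T$,
\begin{equation}\label{den}
M^{2-2\beta}\big|\|\phi_M(t)\|_{L^2}^2-\|\phi_M(0)\|_{L^2}^2\big|\lesssim(T/M)^\kappa\delta^2 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{crude} and \eqref{wZ}, the left side is $\lesssim T^{1/2}M\delta^2$. As in Proposition \ref{energy}, it suffices to bound it also by $M^{-\eps/2}\delta^2$ for $M\gg1$. The function $p(\xi)=M^{2-2\beta}\xi^{-1}\chi_M(\xi)^2$ satisfies the hypothesis of Lemma \ref{symb}(i) with $d=-2\beta$. Using \eqref{eqphi} and symmetrizing in the two copies of $w$, we get
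\[
M^{2-2\beta}\frac d{dt}\|\phi_M\|_{L^2}^2=\Lambda_{i(p(\xi+\eta)-p(\eta))}(z,w,w)=\Lambda_{i(p(\xi+\eta)-p(\xi))}(w,z,w).
\]
These are the same trilinear form with its arguments listed in two orders. Decompose dyadically, with lowest frequency $K$ and highest frequency $N\ge M/4$. If $z$ carries the frequency $K$, we use the first expression and Lemma \ref{symb}(i). Otherwise we use the second, with $K$ on its first argument; its symbol is $\cO(N^{1-2\beta})=\cO(N^{\alpha/2})$. By \eqref{cutoff}, each pair $(K,N)$ contributes a bounded number of terms
\[
I=N^{-2\beta}\int_0^t\Lambda_m(\partial_xz_K,w,w),\qquad
J=N^{\frac\alpha2}\int_0^t\Lambda_m(\partial_x\phi_K,z,w),
\]
with $(K,N)$-admissible symbols $m$. It is enough to prove that
\begin{equation}\label{IJ}
|I|+|J|\lesssim N^{-\eps}(\log N)\,\delta^2
\end{equation}
and to sum over $K\le N$ and $N\ge M/4$.

Since $u^2+v^2=\frac12(z^2+w^2)$, at frequencies $|\xi|\ge N/16$ we have $\D z=\partial_x(Vz+G)$ and $\D w=\partial_x(Vw+H)$, where
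\[
V=z_{\ll N},\qquad G=\tfrac12\big(z_{\gtrsim N}^2+w^2\big),\qquad H=z_{\gtrsim N}w .
\]
Lemmas \ref{low} and \ref{dblocks} give $|I|\lesssim N^{-\eps}\delta^2$ at once. For $J$ we apply Proposition \ref{tri} with $(a,g,h)=(\phi_K,z,w)$. We have to bound the right side of \eqref{tri1} by $N^{\frac\alpha2-\eps}(\log N)\delta^2$.

\smallskip
\noindent\emph{The first three terms.} Recall that $\|z_{\sim N}\|_{L^4_TL^\infty}\lesssim N^{-\gamma}$ and $\|V\|_{L^4_TL^\infty}\lesssim1$. By \eqref{wZ}, $\|\D\phi_K\|_{Y_N}\le(N/K)^\beta\|\D\phi_K\|_{Y_K}\lesssim N^\beta\delta$. Bernstein's inequality, \eqref{pair} and H\"older's inequality give, respectively,
\begin{align*}
\|\phi_K\|_{L^\infty_TL^\infty}\|z_{\sim N}\|_{L^\infty_TL^2}\|w_{\sim N}\|_{L^\infty_TL^2}&\lesssim K^{\beta-\frac12}N^{-\sigma}N^\beta\delta^2,\\
[\D\phi_K,z_{\sim N},w_{\sim N}]&\lesssim N^\beta N^{-\gamma}N^\beta\delta^2,\\
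[w_K,V,z_{\sim N},w_{\sim N}]&\lesssim K^\beta N^{-\gamma}N^\beta\delta^2 .
\end{align*}
All three are $\lesssim N^{2\beta-\gamma}\delta^2=N^{\frac\alpha2-\eps}\delta^2$.

\smallskip
\noindent\emph{The last three terms.} These are
\[
[\phi_K,\partial_xV,z_{\sim N},w_{\sim N}],\qquad N[\phi_K,G_{\sim N},w_{\sim N}],\qquad N[\phi_K,z_{\sim N},H_{\sim N}].
\]
Expand them into dyadic blocks, noting that in $P_{\sim N}(w^2)$ at least one factor has frequency $\gtrsim N$, and use \eqref{rules}. We obtain sums of the following terms, each occurring a bounded number of times:
\begin{align*}
N_1&[\phi_K,z_{N_1},z_{N_2},w_{N_3}],&&N_1\le N_2\sim N&&(\text{from }\partial_xV),\\
N&[\phi_K,z_{N_1},z_{N_2},w_{N_3}],&&N\lesssim N_1\le N_2&&(\text{from }z_{\gtrsim N}^2\text{ and }H),\\
N&[\phi_K,w_{N_1},w_{N_2},w_{N_3}],&&N\lesssim N_1\le N_2&&(\text{from }w^2).
\end{align*}
In every case $N_1\le N_2$ and $N_2\gtrsim N\ge K$, so the bracket vanishes unless $N_3\lesssim N_2$. In every case the prefactor is $\lesssim\min\{N_1,N\}\le N_1^{2\beta}N^{\alpha/2}$.

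Now apply Proposition \ref{quad} with $f_1=\phi_K$. Use \eqref{zw} for the two middle factors and \eqref{wZ} for the outer ones. Since $N_3/\min\{N_1,N_3\}\lesssim N_2/N_1$, we get for $f\in\{z,w\}$
\begin{equation}\label{onebound}
[\phi_K,f_{N_1},f_{N_2},w_{N_3}]\lesssim\frac{N_3^\beta\,N_2^{1-\alpha}}{\min\{N_1,N_3\}^\beta(N_1N_2)^\sigma}\,\delta^2\lesssim N_1^{-2\beta-\gamma}N_2^{-\eps}\delta^2 .
\end{equation}
The total is therefore at most a constant times
\[
N^{\frac\alpha2}\delta^2\sum_{N_1}N_1^{-\gamma}\sum_{N_2\gtrsim N}\ \sum_{N_3\lesssim N_2}N_2^{-\eps}\lesssim N^{\frac\alpha2-\eps}(\log N)\,\delta^2 .
\]
This proves \eqref{IJ}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Lipschitz bound and uniqueness}
Let $u,v$ be as in Section 5. Summing \eqref{den} over $M$ gives
\[
\delta^2\le\|\phi_0\|_{H^{1-\beta}}^2+CT^\kappa\delta^2 .
\]
If $CT^\kappa\le\frac12$, the last term can be absorbed. In general we divide $[0,T]$ into intervals that are this short, whose number depends only on $R$, and iterate. This gives
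\begin{equation}\label{lip}
\|u-v\|_{L^\infty_TH^{-\beta}}\lesssim\delta\lesssim\|\phi_0\|_{H^{1-\beta}} .
\end{equation}
Any two solutions in $L^\infty_TH^s\cap L^1_TL^\infty$ are $R$-solutions for some $R$. If they have the same initial value, we can take $\phi_0=0$, and they coincide.

\subsection{A priori estimates on smooth solutions}
The same argument, applied to \eqref{en}, shows that an $R$-solution in $L^\infty_TH^\rho$, $\rho>0$, satisfies
\begin{equation}\label{apriori}
\|u\|_{L^\infty_TH^\rho}\lesssim\|u_0\|_{H^\rho}.
\end{equation}

We use the following classical result of the energy method \cite{Saut,ABFS}, in which the linear part enters only through its skew-adjointness. If $u_0\in H^\infty$, then \eqref{eq} has a solution $u\in C([0,T^*);H^\infty)$ for some $0<T^*\le\infty$, and $\|u(t)\|_{H^3}$ is unbounded on $[0,T^*)$ if $T^*<\infty$.

Suppose that $\|u_0\|_{H^\sigma}<r$, and take $R=3r$. The function
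\[
Q(T)=\|u\|_{L^\infty_TH^\sigma}+\|u\|_{L^1_TL^\infty}
\]
is continuous on $(0,T^*)$, and $Q(0+)<r$. As long as $T\le1$ and $Q(T)\le3r$, estimates \eqref{en} and \eqref{uinf} give
\[
Q(T)\le(r^2+C_rT^\kappa)^{\frac12}+C_rT^{\frac34}.
\]
Choose $T(r)\in(0,1]$ so that the right side is at most $2r$ for $T\le T(r)$. By continuity, $Q(T)\le2r$ whenever $T\le T(r)$ and $T<T^*$. Then \eqref{apriori} with $\rho=3$ shows that $T^*>T(r)$. So $u$ is an $R$-solution on $[0,T(r)]$. From now on, $T=T(r)$.

\subsection{Local existence and continuity of the solution map}
For $u_0\in B_r$, let $S_N(u_0)$ be the smooth solution with initial value $\sum_{M\le N}P_Mu_0$. By the previous subsection it is an $R$-solution on $[0,T]$.

Each map $S_N:B_r\to C([0,T];H^s)$ is continuous. Indeed, for fixed $N$ its range is bounded in $L^\infty_TH^{s+2}$ by \eqref{apriori}. The identity $\frac d{dt}\|w\|_{L^2}^2=\int(\partial_xz)w^2$ for smooth solutions and Gronwall's lemma show that $S_N$ is Lipschitz into $C([0,T];L^2)$. Continuity follows by interpolation.

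Let $N'>N$. The initial values of $S_{N'}(u_0)$ and $S_N(u_0)$ differ by a function with spectrum in $|\xi|\ge N$. So \eqref{lip} applies with $\|\phi_0\|_{H^{1-\beta}}\lesssim N^{-s-\beta}$. We use this for the frequencies $M\le K$. For $M>K$ we apply \eqref{en} and \eqref{apriori} with $\rho=s$ to each solution separately. For every $K$ we obtain
\[
\|S_{N'}(u_0)-S_N(u_0)\|_{L^\infty_TH^s}^2\lesssim(K/N)^{2(s+\beta)}+\sum_{M>K}M^{2s}\|P_Mu_0\|_{L^2}^2+K^{-\kappa}.
\]
As $K\to\infty$, the last two terms tend to zero uniformly on compact subsets of $B_r$. Hence $S_N$ converges uniformly on compact sets, and its limit $S:B_r\to C([0,T];H^s)$ is continuous.

Let $u=S(u_0)$. Since $S_N(u_0)^2\to u^2$ in $C([0,T];L^1)$, the function $u$ solves \eqref{eq}. By Fatou's lemma it is an $R$-solution. It remains to check \eqref{class}. By \eqref{uZ}, $\|u_N\|_{L^4_TL^\infty}\lesssim N^{\beta-s}$. Hence $u\in L^4_TW^{\theta,\infty}$ for every $\theta<s-\beta=s-s_\alpha+1-\alpha$. Finally, \eqref{prod} gives $\|u^2\|_{H^s}\lesssim\|u\|_{L^\infty}\|u\|_{H^s}$, so that
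\[
\partial_t\big(e^{tL_{\alpha+1}}u\big)=e^{tL_{\alpha+1}}\partial_x(u^2)\in L^2_TH^{s-1}.
\]
Thus $u\in X^{s-1,1}_T$, and Theorem \ref{main} is proved. \qed

\end{document}
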